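\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem*{mainT}{Theorem~\ref{thrm:main}}
\newtheorem*{mainC}{Corollary~\ref{cor:classify}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Alg}{\mathfrak{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\Vbr}{V_{\operatorname{br}}}
\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Vhat}{\widehat{V}_{\operatorname{br}}}
\DeclareMathOperator{\CAT}{CAT}
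\numberwithin{equation}{section}

\begin{document}

\title{Relative property (T) in the braided Thompson group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braided Thompson group $\Vbr$ acts on a $\CAT(0)$ cube complex, its Stein--Farley complex, with braid groups as vertex stabilizers. We prove that large stabilizers cannot be avoided: for every $n$, the group braiding the first $n$ leaves of a tree with $n+1$ leaves has relative property (T) in $\Vbr$. In particular $\Vbr$, unlike Thompson's group $V$, does not have the Haagerup property. A consequence is that a set of parenthesized braids is bounded in every isometric action on a Hilbert space if and only if it is bounded in the Stein--Farley complex.
\end{abstract}

\maketitle

\section*{Introduction}

A countable group has the \emph{Haagerup property} if it admits a metrically proper isometric action on a Hilbert space. In the opposite direction, a subgroup $H\le\Gamma$ has \emph{relative property (T)} if every unitary representation of $\Gamma$ with almost invariant vectors has a non-zero $H$-fixed vector. Farley proved that Thompson's groups $F$, $T$ and $V$ have the Haagerup property, and indeed act properly on $\CAT(0)$ cube complexes \cite{farley03,farley05}. For the braided Thompson group $\Vbr$ of Brin and Dehornoy \cite{brin07,dehornoy06}, the analogous Stein--Farley complex $X(\Vbr)$ was built in \cite{bux16}, and Zaremsky proved that it is $\CAT(0)$ \cite{zaremsky}. This action is not proper, since its vertex stabilizers are braid groups, and one would like to know whether there is a better one.

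In this paper we prove that Farley's theorem fails for $\Vbr$. Let $\Vhat\le\Vbr$ be the subgroup in which the last strand is unbraided. This is Dehornoy's group of parenthesized braids, and it contains a standard copy of each braid group $B_n$ (see Section~\ref{sec:gps}).

\medskip

We prove the following.

\begin{mainT}
For every $n$, the braid group $B_n$ has relative property (T) in $\Vhat$, and hence in $\Vbr$. In particular neither $\Vhat$ nor $\Vbr$ has the Haagerup property.
\end{mainT}

The Haagerup property therefore also fails for every group containing $\Vhat$, such as the universal mapping class group of genus zero of Funar and Kapoudjian (see \cite{fks}). Together with the $\CAT(0)$ property, the theorem determines all subsets of $\Vhat$ that have relative property (T) in the sense of Cornulier \cite{cornulier06}.

\begin{mainC}
A subset of $\Vhat$ is bounded in every isometric action on a Hilbert space if and only if it is bounded in every action on a $\CAT(0)$ cube complex, if and only if it is bounded in the Stein--Farley complex.
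\end{mainC}

There is no obvious source for this rigidity. A subgroup of $\Vbr$ with property (T) fixes a point of $X(\Vbr)$ and so is trivial; compare \cite{glu}. Farley's theorem is known to extend to certain wreath products built from $V$ \cite{brothier}. Sauer and Schesler \cite{sauer} recently proved property (T) for the Brin--Thompson groups $nV$ with $n$ large, building on work of Nitsche, but their method starts from a harmonic cocycle of the whole group and does not apply to a group like $\Vbr$. Our theorem neither uses nor decides the old question of whether $B_n$ itself has the Haagerup property \cite[Section~9.1]{gjv}.

The proof sets two growth rates against each other. First, if a vector is close to a vector of small energy for each of certain copies of $B_4$, then it is close to a vector of small energy for $B_n$, with a loss of only $\exp(O(\log^2n))$. This resembles Nori's weak Lefschetz theorem \cite{nori}, and we derive it from a version of Toledo's theorem that energy is plurisubharmonic \cite{toledo}. Second, $n$ strands can be cabled in exponentially many ways that are independent in every ``tame'' representation. This is a braided analog of phenomena known for oligomorphic groups \cite{tsankov}. The exponential gain beats the quasi-polynomial loss. As in \cite{sauer}, we also use weak limits of far away conjugates.

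Section~\ref{sec:background} contains background and Section~\ref{sec:gps} introduces the groups. We prove the independence result in Section~\ref{sec:tame} and the Lefschetz inequality in Section~\ref{sec:lefschetz}. These are combined in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

\subsection{Relative property (T)}

A subset $\Sigma$ of a group is \emph{bounded} in an isometric action if $\Sigma x$ is bounded for some, hence every, point $x$. We use two standard facts.

\begin{cit}\cite{jolissaint}\label{cit:FH}
If $H$ has relative property (T) in a countable group $\Gamma$, then $H$ is bounded in every isometric action of $\Gamma$ on a Hilbert space.
\end{cit}

\begin{cit}\cite{niblo}\label{cit:cubes}
If $\Gamma$ acts on a $\CAT(0)$ cube complex, then there is an equivariant map from the vertex set to a Hilbert space with an isometric $\Gamma$-action, under which combinatorial distance becomes squared distance.
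\end{cit}

We also use that the projection of a vector to the fixed space of a group of unitaries lies in the closed convex hull of its orbit. By taking direct sums, one convex combination can be chosen for finitely many vectors at once.

\subsection{Energy estimates}

We suppress unitary representations from the notation. For a group element $g$, define the positive operator
\[
d(g)=|1-g|=d(g^{-1}).
\]
Thus $\|d(g)\eta\|=\|g\eta-\eta\|$ and $d(g)\le2$. It will be important to distinguish $d(g)$ from the more usual $d(g)^2$.

\begin{lemma}\label{lem:calc}
The following hold in every unitary representation.
\begin{enumerate}
\item If $g$ and $h$ commute then $d(gh)\le d(g)+d(h)$.
\item $d(g_1\cdots g_N)^2\le N\sum d(g_i)^2\le 2N\sum d(g_i)$.
\item $d(hgh^{-1})\le 2d(g)+4d(h)^2$.
\item $d(g)\le d(g^N)+Nd(g)^2$.
\item If $z=g_1\cdots g_N$ commutes with each $g_i$, then $d(z)\le(2N+1)\sum d(g_i)$.
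\item Let $z$ be central in a group $H$ with finite generating set $S$, and suppose $z^q=g_1\cdots g_N$ modulo $[H,H]$, with $q\ge1$. Then $q\,d(z)\le\sum d(g_i)+C\sum_{s\in S}d(s)^2$, with $C$ independent of the representation.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (4) are inequalities between functions on a torus; for (4), distinguish whether the argument of $g$ is at most $\pi/N$ in absolute value. Part (2) is the triangle inequality, and (3) follows from $\|d(g)^{1/2}h^{-1}\eta\|\le\|d(g)^{1/2}\eta\|+\sqrt2\|d(h)\eta\|$.

For (5) and (6), write $1-z=w\,d(z)$ with $w$ a unitary function of $z$. Fix $\eta$, and for $g$ commuting with $z$ put $\phi(g)=\langle(1-g)\eta,w\eta\rangle$. Then $\phi(z)=\langle d(z)\eta,\eta\rangle$. Since $w$ commutes with $g$, Cauchy--Schwarz gives
\[
|\phi(g)|\le\langle d(g)\eta,\eta\rangle,\qquad |\phi(gh)-\phi(g)-\phi(h)|\le\|d(g)\eta\|\,\|d(h)\eta\|.
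\]
Hence $|\phi(g_1\cdots g_N)-\sum\phi(g_i)|\le(\sum\|d(g_i)\eta\|)^2$, which gives (5). Applying this estimate to a relation witnessing the hypothesis of (6) gives (6).
\end{proof}

Throughout, $R(x)=x/(1+x)$. This function is operator monotone and subadditive, and $R(cx)\le cR(x)$ for $c\ge1$. For a positive operator $A$ and any operator $X$, completing the square gives
\begin{equation}\label{eq:var}
R(A)\le(1-X)^*(1-X)+X^*AX,\quad\text{with equality for }X=(1+A)^{-1}.
\end{equation}
In particular $\langle R(A)\xi,\xi\rangle=\min_\eta\big(\|\xi-\eta\|^2+\langle A\eta,\eta\rangle\big)$.

\section{The groups}\label{sec:gps}

\subsection{Braid groups}

Write $[n]=\{1,\dots,n\}$. Let $s_1,\dots,s_{n-1}$ be the Artin generators of $B_n$, and let $PB_n$ be the pure braid group. We view $B_\infty=\bigcup B_n$ as the compactly supported mapping class group of $\CC$ with marked points $\N=\{1,2,\dots\}$. A \emph{disk} is a closed disk that contains at least one marked point and has none on its boundary, considered up to isotopy. Write $\Theta_D$ for the full twist on the disk $D$.

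For finite $S\subset\N$, let $\gamma_S$ be the braid that slides $1,\dots,|S|$ to $S$, in order, through the lower half-plane, while the other points slide in order along the real line. Let $L_S$ be the image under $\gamma_S$ of the round disk about $1,\dots,|S|$. Thus $L_S$ is a thin neighborhood of a comb joining the points of $S$ from below. Let $\Omega_S$ be the complement in $\CC$ of the downward vertical rays starting at the points of $S$. Up to isotopy, every disk in $\Omega_S$ is disjoint from $L_S$.

Write $\Theta_S=\Theta_{L_S}$, with $\Theta_\emptyset=1$. The $\Theta_{ij}=\Theta_{\{i,j\}}$ are the standard pure braid generators. In a unitary representation, put
\[
\Lambda_n=\sum_{i=1}^{n-1}d(s_i),\qquad \Phi_S=\sum_{\substack{i,j\in S\\ i<j}}d(\Theta_{ij}),\qquad\Phi_n=\Phi_{[n]}.
\]
The twist $\Theta_S$ is the product of the $\Theta_{ij}$ with $i,j\in S$, in a suitable order. So Lemma~\ref{lem:calc} gives, for an absolute constant $C$,
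\begin{equation}\label{eq:twist}
d(\Theta_S)\le|S|^2\Phi_S,\qquad \Phi_n\le n^C\Lambda_n.
\end{equation}

The braid group of any configuration of $n$ points is identified with $B_n$ by projecting in a generic direction. Suppose the points of the configuration on some circle form a regular $i$-gon, $i\ge1$. The braid that turns this polygon by $2\pi/i$ and leaves the other points stationary is called a \emph{rotation}.

\begin{lemma}\label{lem:rotation}
Every rotation $\rho\in B_n$ satisfies $d(\rho)\le n^C\Lambda_n$, for an absolute constant $C$.
\end{lemma}

\begin{proof}
The braid group of a round disk has Artin generators given by half twists along segments. Each of these is conjugate to some $s_j$ by a word of length at most $n$. By Lemma~\ref{lem:calc}(2), (3) and (5), the desired bound holds for the full twist on a round disk. Now $\rho^i$ is a quotient of two commuting such twists and $\rho$ has length $O(n^2)$, so we can apply Lemma~\ref{lem:calc}(4).
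\end{proof}

\subsection{Braided Thompson groups}

We follow the notation of \cite{zaremsky}. An element of $\Vbr$ is a class $[T_-,b,T_+]$, where $T_\pm$ are finite rooted binary trees with $n$ leaves and $b\in B_n$. The equivalence relation is generated by doubling a strand and adding a caret at each of its ends. Elements with $b$ trivial form Thompson's group $F$, and those with $b\in B_{n-1}$ form $\Vhat$.

Given $n$ consecutive leaves of a tree $T$, not including the last, the elements $[T,b,T]$ that braid only these leaves form a \emph{standard copy} of $B_n$. All standard copies are conjugate in $\Vhat$. Standard copies on disjoint sets of leaves of one tree commute, and they can be permuted arbitrarily by conjugating with cabled braids in $\Vhat$.

\subsection{The groups $G(D)$}

For $i\ge1$, identify the vertex with address $\mathtt{1}^i\mathtt{0}$ with the marked point $i$, and also with the interval $[i-1,i]$. Its descendants then correspond to dyadic subintervals. For a compact interval $I\subset[0,\infty)$ with dyadic endpoints, let $G(I)\cong\Vbr$ consist of the elements supported on $I$. This means that the leaves outside $I$ agree in the two trees and their strands are unbraided. Set
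\[
G=\bigcup_N G([0,N])\le\Vhat.
\]
Then $G$ contains $B_\infty$, which fixes our standard copy of each $B_n$. The group $F\cap G$ acts on $[0,\infty)$ as usual, with $fG(I)f^{-1}=G(f(I))$. Note that $G$ commutes with everything supported below the vertex $\mathtt{0}$.

If $D$ is the round disk about $a+1,\dots,b$, put $G(D)=G([a,b])$. In general put $G(\gamma D)=\gamma G(D)\gamma^{-1}$ for $\gamma\in B_\infty$. This is well defined, because a braid taking one round disk to another is the product of a braid inside the disk and a braid in which the disk travels as a flat cable. Nested disks give nested groups and disjoint disks give commuting groups. Let $G(\Omega_S)$ be the union of the $G(D)$ with $D\subset\Omega_S$. Equivalently, $G(\Omega_S)=\bigcup_N\gamma_SG([|S|,N])\gamma_S^{-1}$.

The essential feature of $G$ is that cabling is a conjugation. Suppose $D_1,\dots,D_k$ are disjoint disks in $D$ that together contain all its marked points. After applying a braid they are round and begin at $1$, and then some element of $F\cap G$ takes $[j-1,j]$ to the interval of $D_j$ for each $j$. We obtain a $G$-conjugate of the inclusion $B_k\to G$, which we call a \emph{cabled copy} of $B_k$. It agrees with ordinary cabling on braids that return each thickened strand to its starting position. Its pure subgroup commutes with every $G(D_j)$, and its full twist is $\Theta_D\prod_j\Theta_{D_j}^{-1}$.

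\begin{definition}[Block system]
Let $l\ge8$ be a power of $2$. A \emph{block system} in $[kl]$ is a tuple $\bA=(A_1,\dots,A_k)$, where $A_j$ is an $l/2$-element subset of $I_j=\{(j-1)l+1,\dots,jl\}$. For $U\subseteq[k]$ write $A_U=\bigcup_{j\in U}A_j$.
\end{definition}

Fix $f\in F\cap G$ with $f(x)=lx/2$ on $[0,k]$, and put $c_\bA=\gamma_{A_{[k]}}f$. Conjugation by $f$ replaces each strand of a braid in $B_k$, for example $\gamma_U$, by $l/2$ parallel strands. Hence conjugation by $c_\bA$ takes
\begin{equation}\label{eq:cable}
G(L_U)\mapsto G(L_{A_U}),\qquad G(\Omega_U)\mapsto G(\Omega_{A_U}),\qquad \Theta_U\mapsto\Theta_{A_U}\prod_{j\in U}\Theta_{A_j}^{-1}.
\end{equation}

\begin{lemma}\label{lem:gen}
If the interiors of $I$ and $J$ meet, then $G(I)$ and $G(J)$ generate $G(I\cup J)$.
\end{lemma}

\begin{proof}
The corresponding statement for the copies of $F$ is standard. The group $G(I\cup J)$ is generated by its copy of $F$ together with half twists of pairs of adjacent leaves that do not cover $I\cup J$. Each such half twist is conjugate under this copy of $F$ into $G(I)$ or $G(J)$.
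\end{proof}

\section{Tame representations}\label{sec:tame}

\begin{definition}[Tame]
A unitary representation of $G$ is \emph{tame} if $u_j\to1$ strongly whenever $u_j\in G(J_j)$ for intervals $J_j$ that have a common endpoint and lengths tending to $0$.
\end{definition}

In this section we fix a tame representation. Let $P_D$ be the projection to the $G(D)$-fixed vectors, and $E_S$ the projection to the $G(\Omega_S)$-fixed vectors. Then $E=E_\emptyset$ is the projection to the $G$-fixed vectors.

\begin{lemma}\label{lem:overlap}
Let $D$ be a disk, and let $N$ be a thin neighborhood of an arc that joins two marked points and crosses $\partial D$ once. Then $P_NP_D=P_DP_N=P_{D\cup N}$.
\end{lemma}

\begin{proof}
After applying a braid, $G(D)=G(I)$ and $G(N)=G(J)$ for $I=[0,b]$ and $J=[b-1,b+1]$. Choose $x\in F\cap G(J)$ moving every interior point of $J$ to the right.

We first use Mautner's argument to show that an $x$-fixed vector $\zeta$ is $G(J)$-fixed. If $u$ is supported on a subinterval of $J$ missing the left endpoint, then $\|u\zeta-\zeta\|=\|x^jux^{-j}\zeta-\zeta\|\to0$ by tameness. Using $x^{-1}$, the same holds for subintervals missing the right endpoint. Such elements $u$ generate $G(J)$ by Lemma~\ref{lem:gen}.

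By the mean ergodic theorem, $P_N\zeta$ is therefore a limit of averages of the $x^j\zeta$ with $j\ge0$, for any $\zeta$. If $\zeta$ is $G(I)$-fixed then so is each $x^j\zeta$, since $x^j(I)\supseteq I$. Thus $P_N\zeta$ is fixed by $G(I)$ and $G(J)$, hence by $G(I\cup J)$. This shows $P_NP_D=P_{D\cup N}$, and taking adjoints finishes the proof.
\end{proof}

Taking increasing unions, the lemma also applies with $\Omega_S$ in place of $D$.

\begin{lemma}\label{lem:commute}
We have $E_SE_{S'}=E_{S\cap S'}$.
\end{lemma}

\begin{proof}
Given $i\in S'\setminus S$, join $i$ to a far away marked point by an arc in the upper half-plane, with neighborhood $N$. Then $N\subset\Omega_S$, and $N\cup\Omega_{S'}$ is isotopic to $\Omega_{S'\setminus\{i\}}$ once the rays are thickened. So $E_SE_{S'}=E_SP_NE_{S'}=E_SE_{S'\setminus\{i\}}$. Repeating this gives $E_SE_{S'}=E_SE_{S\cap S'}=E_{S\cap S'}$.
\end{proof}

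Consequently we have a Hoeffding decomposition: there are pairwise orthogonal projections $\Pi_C$, for finite $C\subset\N$, such that $E_S=\sum_{C\subseteq S}\Pi_C$. For a block system $\bA$ in $[kl]$ and $U\subseteq[k]$, define the projections
\[
E_{\bA,U}=E_{A_U}\prod_{j\in U}P_{L_{A_j}},\qquad E_\bA=E_{\bA,[k]}.
\]
Thus $E_{\bA,\emptyset}=E$, and $E_\bA$ projects to the fixed space of $H_\bA=G(\Omega_{A_{[k]}})\times\prod_jG(L_{A_j})$. Note that $H_\bA$ commutes with $c_\bA PB_kc_\bA^{-1}$.

\begin{proposition}\label{prop:random}
Fix a vector $\zeta$, a set $U\subseteq[k]$ and the blocks $A_j$ for $j\in U$. The average of $\|(E_\bA-E_{\bA,U})\zeta\|^2$ over all choices of the remaining blocks is at most $k\binom{l}{l/2}^{-1}\|\zeta\|^2$.
\end{proposition}

\begin{proof}
Write $S=A_{[k]}$. We claim that $E_{S\setminus\{i\}}P_{L_{A_j}}=E_{S\setminus A_j}$ for $i\in A_j$. After applying $\gamma_S^{-1}$, the set $A_j$ consists of consecutive integers. Starting from $i$, we can then absorb its points into $\Omega_{S\setminus\{i\}}$ one at a time, by applying Lemma~\ref{lem:overlap} to unit segments in $L_{A_j}$. This proves the claim.

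It follows that the image of $E_\bA$ has components only in those $\Pi_C$ for which $C$ is a union of blocks. For $j\notin U$ we have $L_{A_j}\subset\Omega_{A_U}$, so $E_{A_U}E_\bA=E_{\bA,U}$. Hence $E_\bA-E_{\bA,U}=(1-E_{A_U})E_\bA$ is a projection, and its image has components only in those $\Pi_C$ with $C\cap I_j=A_j$ for some $j\notin U$. Therefore
\[
\|(E_\bA-E_{\bA,U})\zeta\|^2\le\sum_{j\notin U}\ \sum_{C\cap I_j=A_j}\|\Pi_C\zeta\|^2.
\]
For given $C$ and $j$, at most one of the $\binom{l}{l/2}$ choices of $A_j$ contributes.
\end{proof}

\section{A Lefschetz inequality for braid groups}\label{sec:lefschetz}

In this section $C$ denotes an absolute constant that may change from line to line, and \emph{polynomial} means at most $n^C$. Our goal is the following, in which no tameness is assumed.

\begin{proposition}\label{prop:lefschetz}
Let $n=2r+1$ with $r\ge2$. There exist $\lambda_0>0$ and $g_1,g_2,g_3\in G$, depending only on $n$, such that in every unitary representation of $G$ and for all $0<\lambda\le\lambda_0$,
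\[
R(\Lambda_n/\lambda)\le n^C\sum_{j=1}^3g_jR(\Lambda_{r+2}/\lambda)g_j^{-1}.
\]
\end{proposition}

We will compare the two sides with the values of a subharmonic function at the center and on the boundary of a large disk. Fix a representation on $\HH$ and a vector $\xi\in\HH$.

\subsection{The construction}

For a Lipschitz section $s$ of a flat unitary bundle over a Riemann surface, let $\EE(s)=\int\|\nabla s\|^2$ be its conformally invariant Dirichlet energy. Over a cylinder $[0,\ell]\times\R/\Z$ with monodromy $u$, a section is a function with $s(x,y+1)=us(x,y)$. Write $u=e^{i\theta}$ with $-\pi<\theta\le\pi$, so that $d(u)\le|\theta|\le2d(u)$.

\begin{lemma}\label{lem:cylinder}
\leavevmode
\begin{enumerate}
\item For any $\eta_0,\eta_1$ there is a section with boundary values $e^{iy\theta}\eta_0$ and $e^{iy\theta}\eta_1$ and energy at most $C\big(\langle d(u)\eta_0,\eta_0\rangle+\langle d(u)\eta_1,\eta_1\rangle+\|\eta_0-\eta_1\|^2/\ell\big)$.
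\item If $s$ vanishes at $x=\ell$, then $\int_0^1\langle d(u)s,s\rangle\,dy\le\EE(s)$ for every $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $s=e^{iy\theta}v(x)$, which has energy $\int\|v'\|^2+\|\theta v\|^2$. On the spectral subspace $|\theta|\le1/\ell$ let $v$ be affine. On its complement let $v=(1-x|\theta|)_+\eta_0+(1-(\ell-x)|\theta|)_+\eta_1$.

For (2), Fourier expansion gives $\int\|\theta s\|^2dy\le\int\|s_y\|^2dy$. So the $x$-derivative of $\int\langle|\theta|s,s\rangle\,dy$ is at most $\int(\|s_x\|^2+\|s_y\|^2)\,dy$ in absolute value.
\end{proof}

Consider the rational functions of degree $n$
\[
f_t(z)=z^r+tz^{-1}+z^{-r-1},\qquad t\in\CC.
\]
The critical points in $\CC^*$ are the $n$ roots of $rz^n-tz^r-(r+1)$. Let $X_t\subset\CC$ be the complement of their images. For $t=0$ these critical values are $\varrho\,\omega^r$, where $\omega^n=1$ and $\varrho=\min_{x>0}f_0(x)\in(1,2]$. They are distinct since $\gcd(r,n)=1$. Hence the critical values are distinct for all $t$ outside a finite set $\mathcal{Z}$.

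For $w\in X_t$, the set $f_t^{-1}(w)\cup\{0\}$ is a configuration of $n+1$ points. Pulling back our representation of $B_{n+1}$ gives a flat unitary bundle over $\{(t,w)\mid w\in X_t\}$.

Define $T$ by $\log T=r(r+1)/\lambda$; from now on $\lambda$ is sufficiently small in terms of $n$. For $|t|\le2T$ the critical values are $O(T^2)$, so the disk $B=\{|w+4T^3|\le T^3\}$ lies in $X_t$. We trivialize the bundle over $\{|t|\le2T\}\times B$ by transport from $(0,0)$ along the negative real $w$-axis. Put
\[
\Psi(t)=\inf_s\Big(\lambda^{-1}\EE(s)+\|s_B-\xi\|^2\Big),
\]
where $s$ runs over the compactly supported Lipschitz sections on $X_t$ that have a constant value $s_B$ on $B$. The next proof adapts the computation of \cite{toledo}.

\begin{lemma}\label{lem:subharmonic}
We have $\Psi(0)\le\sup_{|t|=T}\Psi(t)$.
\end{lemma}

\begin{proof}
Since $0\le\Psi\le\|\xi\|^2$ and $\mathcal{Z}$ is finite, it suffices to show that $\Psi$ is subharmonic near each $t_0\notin\mathcal{Z}$. Write $t=t_0+\epsilon$. Let $v_j(t)$ be the critical values, and let $\chi_j$ be cutoff functions equal to $1$ near $v_j(t_0)$, with small supports. The diffeomorphisms $w\mapsto w+\sum\chi_j(w)(v_j(t)-v_j(t_0))$ identify $X_{t_0}$ with $X_t$, compatibly with the bundles and with $B$. Their Beltrami coefficients $\mu=\epsilon\nu+O(\epsilon^2)$ are holomorphic in $\epsilon$. The energy on $X_t$ becomes
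\[
\EE_t(s)=2\int\frac{(1+|\mu|^2)(\|s_w\|^2+\|s_{\bar w}\|^2)-4\operatorname{Re}\langle\mu s_w,s_{\bar w}\rangle}{1-|\mu|^2}.
\]
Complete the space of sections in the norm $(\EE_{t_0}(s)+\|s_B\|^2)^{1/2}$. The identity $\int\|s_w\|^2=\int\|s_{\bar w}\|^2$, given by Stokes' theorem, persists in the completion. The functional defining $\Psi(t)$ is quadratic, coercive and smooth in $t$. So it has a minimizer $s+\epsilon a+\bar\epsilon b+O(|\epsilon|^2)$ depending smoothly on $t$.

Since $s$ is the minimizer at $t_0$, the $O(|\epsilon|^2)$ term does not affect $\Psi$ to second order. Using $\EE_{t_0}(a)=4\int\|a_{\bar w}\|^2$ and $\EE_{t_0}(b)=4\int\|b_w\|^2$, we find that the coefficient of $\epsilon\bar\epsilon$ in $\Psi$ is
\[
\frac4\lambda\int\Big(\|a_{\bar w}-\nu s_w\|^2+\|b_w-\bar\nu s_{\bar w}\|^2\Big)+\|a_B\|^2+\|b_B\|^2\ge0.\qedhere
\]
\end{proof}

\subsection{The central fiber}

\begin{lemma}\label{lem:lower}
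There is a $B_{n+1}$-conjugate $\Lambda$ of $\Lambda_n$, depending only on $n$, such that $\langle R(\Lambda/\lambda)\xi,\xi\rangle\le n^C\Psi(0)$.
\end{lemma}

\begin{proof}
On the $n$ rays $z^n>0$ we have $|f_0|\ge\varrho$. So for $w$ in $O=\{|w|<\varrho\}$, each of the $n$ sectors between these rays contains exactly one point of $f_0^{-1}(w)$. At the critical value $\varrho\,\omega^r$, the two points adjacent to the ray through $\omega$ collide. Hence the monodromies $u_1,\dots,u_n$ about the critical values, reached through $O$, are the half twists of cyclically adjacent points. Any $n-1$ of them form a chain, and we let $\Lambda$ be the sum of the $d(u_j)$ over such a chain.

Let $s$ be a section as in the definition of $\Psi(0)$, and let $\eta$ be its mean over $O$. The Poincar\'e inequality gives $\int_O\|s-\eta\|^2\le C\EE(s)$. By Lemma~\ref{lem:cylinder}(2), the mean of $\langle d(u_j)s,s\rangle$ over the disk of radius $1/n$ about the $j$th critical value is at most $\EE(s)$. This disk meets $O$ in area at least $1/n^2$, so $\langle d(u_j)\eta,\eta\rangle\le Cn^2\EE(s)$.

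Since $n$ is odd, the sector of angle $1/n$ about the negative real axis contains no critical values. Its rays all meet $B$. Integrating $\nabla s$ along them and using Cauchy--Schwarz gives $\|\eta-s_B\|^2\le Cn\log T\cdot\EE(s)\le n^C\EE(s)/\lambda$. Now apply \eqref{eq:var}.
\end{proof}

\subsection{The degenerate fibers}

Let $|t|=T$, and write $t=\tau^{r(r+1)}$ with $\tau=\exp(1/\lambda+i\alpha)$ and $0\le\alpha\le2\pi$. In the coordinates $(z_1,w_1)=(\tau^{-r}z,\tau^{-r^2}w)$ and $(z_2,w_2)=(\tau^{r+1}z,\tau^{-(r+1)^2}w)$, the equation $w=f_t(z)$ reads
\[
w_1=q_1(z_1)+\tau^{-rn}z_1^{-r-1},\qquad w_2=q_2(z_2)+\tau^{-(r+1)n}z_2^r,
\]
where $q_1(z)=z^r+z^{-1}$ and $q_2(z)=z^{-1}+z^{-r-1}$. The critical values of $q_1$ on $\CC^*$ form a regular $(r+1)$-gon of radius in $(1,2]$. Those of $q_2$ form a regular $r$-gon of radius in $[1/4,1)$. As $\lambda\to0$ these account for all $n$ critical values of $f_t$.

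Let $W_1$ and $W_2$ be obtained from $\{|w_1|\le4\}$ and $\{1/8\le|w_2|\le4\}$ by removing disks of radius $1/(20n)$ about the critical values of $f_t$. Let $W_3=\{2T^3\le|w|\le6T^3\}\supset B$. The rest of $X_t$ consists of punctured disks and two \emph{necks}, joining $W_1$ to $W_2$ and $W_2$ to $W_3$. Each neck is a cylinder of length at least $1/(C\lambda)$.

Join the basepoints $w_1=4$ and $w_2=4$ to $B$ by a path that depends continuously on $\tau$ and winds polynomially many times in each neck. We use this path to identify fibers with $\HH$. The monodromy can now be read off from the two equations.
\begin{itemize}
\item Over $W_1$, there are $r+1$ roots close to $q_1^{-1}(w_1)$, and the other $r$ are nearly stationary and very close to $0$. A loop has monodromy $\iota_1(\beta)$, where $\beta\in B_{r+2}$ is the braid traced by $q_1^{-1}(w_1)\cup\{0\}$ and $\iota_1$ is a cabled copy of $B_{r+2}$.
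\item Over $W_2$, there are $r+1$ roots close to $q_2^{-1}(w_2)$, and the other $r$ nearly form a very large regular polygon. A loop with winding number $k$ has monodromy $\iota_2(\beta)\rho^k$. Here $\beta\in B_{r+2}$ is traced by $q_2^{-1}(w_2)\cup\{0\}$, the map $\iota_2$ is conjugate to the inclusion of $B_{r+2}$, and $\rho$ rotates the large polygon.
\end{itemize}
The element $\rho$ commutes with $\iota_2(B_{r+2})$, and it is the image of a rotation under a cabled copy $\iota_3$ of $B_{r+1}$. By continuity, $\iota_1,\iota_2,\iota_3$ and $\rho$ can be taken independent of $\tau$. Set
\[
M_1=\iota_1(\Lambda_{r+2}),\qquad M_2=\iota_2(\Lambda_{r+2})+d(\rho).
\]
Call a path in $W_j$ \emph{short} if it is homotopic to one made of polynomially many segments.

\begin{lemma}\label{lem:short}
Let $j\in\{1,2\}$. If $g$ is the monodromy of a short loop in $W_j$, then $d(g)^2\le n^CM_j$. If $g$ is the monodromy of a boundary circle of $W_j$, joined to the basepoint by a short path, then $d(g)\le n^CM_j$.
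\end{lemma}

\begin{proof}
Let $w(x)$ be any segment along which $q_j^{-1}(w)\cup\{0\}$ has $r+2$ points. Project the resulting braid in a generic direction. A crossing of two roots is a non-degenerate solution $(x,z,z')\in\R\times\CC^2$ of five real polynomial equations of degree at most $n$. So B\'ezout's theorem bounds the number of these by $n^5$, and crossings with the strand $0$ are bounded in the same way. Changing the direction of projection costs $O(n^2)$ crossings. Thus a short loop gives a braid $\beta$ of polynomial length and a polynomial winding number. The first claim follows from Lemma~\ref{lem:calc}(2).

For a boundary circle, move along a segment towards the critical value of $q_j$ that it encloses, or radially towards $0$ or $\infty$. This conjugates $\beta$, by a braid of polynomial length, to the local monodromy there. At a critical value this is an Artin generator. At $0$ or $\infty$ the roots are asymptotic to at most two concentric regular polygons of very different sizes, so it is a product of at most two commuting rotations or inverses of rotations. The second claim follows from Lemma~\ref{lem:rotation} and Lemma~\ref{lem:calc}(1)--(3).
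\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lefschetz}]
Let $\eta_j=(1+M_j/\lambda)^{-1}\xi$ and $\varepsilon_j^2=\langle M_j\eta_j,\eta_j\rangle$. We build a section on $X_t$, for $|t|=T$.

For $j=1,2$, cover $W_j$ by collars of its boundary circles and polynomially many disks, and take a subordinate partition of unity with polynomially bounded gradients. On each disk use the parallel section obtained by transporting $\eta_j$ along a short path. On each collar use $e^{iy\theta}\eta'$, where $\eta'$ is such a transport and $e^{i\theta}$ is the monodromy of the collar. For collars adjacent to a neck we transport along the path chosen above. By Lemma~\ref{lem:short}, the gradients of these local sections and their differences on overlaps are at most $n^C\varepsilon_j$. Patching them gives a section on $W_j$ of energy at most $n^C\varepsilon_j^2$. Do the same on $W_3$ using $\eta_2$, in such a way that $s_B=\eta_2$.

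Now extend over the rest of $X_t$ by Lemma~\ref{lem:cylinder}(1). On a punctured disk we interpolate to $0$ along an arbitrarily long cylinder. On a neck, the winding of our path multiplies a boundary value by $e^{iy_0\theta}$ with $y_0$ polynomial, which changes it by at most $n^C\varepsilon_j$. The total energy, up to an arbitrarily small error, is at most $n^C(\varepsilon_1^2+\varepsilon_2^2)+C\lambda\|\eta_1-\eta_2\|^2$. Therefore
\[
\Psi(t)\le n^C\sum_{j=1}^2\big(\varepsilon_j^2/\lambda+\|\eta_j-\xi\|^2\big)=n^C\sum_{j=1}^2\langle R(M_j/\lambda)\xi,\xi\rangle.
\]
The two summands of $M_2$ commute, and $d(\rho)\le n^C\iota_3(\Lambda_{r+1})$ by Lemma~\ref{lem:rotation}. Hence $R(M_2/\lambda)\le R(\iota_2(\Lambda_{r+2})/\lambda)+n^CR(\iota_3(\Lambda_{r+1})/\lambda)$. Each $\iota_j$ is conjugation by an element of $G$, and $\Lambda_{r+1}\le\Lambda_{r+2}$. So Lemmas~\ref{lem:subharmonic} and~\ref{lem:lower} finish the proof.
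\end{proof}

\begin{corollary}\label{cor:union}
For each $n\ge2$ there exist $\lambda_0>0$ and $g_1,\dots,g_K\in G$, with $K\le\exp(C\log^2n)$, such that in every unitary representation of $G$ and for all $0<\lambda\le\lambda_0$,
\[
R(\Phi_n/\lambda)\le\sum_{j=1}^Kg_jR(\Lambda_4/\lambda)g_j^{-1}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:twist} we may replace $\Phi_n$ by $\Lambda_n$, and by monotonicity we may assume $n=2^i+3$. Proposition~\ref{prop:lefschetz} passes from $2^i+3$ to $2^{i-1}+3$. Apply it $i$ times, and absorb the constants by repeating terms.
\end{proof}

\section{Relative property (T) in $\Vbr$}\label{sec:main}

Fix $m\ge4$. Throughout this section we suppose, for a contradiction, that $\Vhat$ has a unitary representation on $\HH$ with almost invariant vectors and no non-zero $B_m$-fixed vector.

\subsection{Choosing a scale}

A weak$^*$ limit of almost invariant vector states is a state $\varphi$ on the algebra of all bounded operators on $\HH$, with $\varphi(g)=1$ for all $g\in\Vhat$. Let $\xi$ be the cyclic vector of its GNS representation. Then $\xi$ is $\Vhat$-fixed, and $\varphi$ is invariant under conjugation by $\Vhat$. Write $\|X\|_2=\|X\xi\|$, and let $E$ be the projection to the $G$-fixed vectors in the GNS space.

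We will use the following observation. If $Q_N$ is a $G$-conjugate of a bounded operator $Q$, and $Q_N$ commutes with $G([0,N])$, then
\begin{equation}\label{eq:far}
Q_N\xi\to EQ\xi\quad\text{weakly as }N\to\infty.
\end{equation}
Indeed, every weak limit point is $G$-fixed, and $EQ_N\xi=EQ\xi$.

We measure energies against other copies of themselves. For a large integer $M$, choose $M$ disjointly supported standard copies of $B_m$ below the vertex $\mathtt{0}$. Let $\lambda$ be the sum of the $M$ corresponding copies of $\Lambda_m$, and put
\[
p=\frac1{M+1}.
\]
The operator $\lambda$ commutes with $G$ and satisfies $\lambda\xi=0$. By our assumption it is injective on $\HH$. For $g\in G$ we can therefore define
\[
\delta(g)=d(g)/\lambda,\qquad\delta_+(g)=\delta(g)\,1_{\{\delta(g)>1\}},\qquad Q_g=1_{\{\delta(g)>1/4\}}.
\]
The first two operators may be unbounded. Inequalities involving them are understood on the spectral subspaces where $\lambda$ is bounded below, and we apply $\varphi$ only to bounded operators. The symbols $O(p)$ and $o(p)$ refer to $M\to\infty$ with all other parameters fixed.

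The elements $[T,b,T]\in G$ with $b$ pure form a normal subgroup of $G$. Let $\Alg$ be the union of the von Neumann algebras generated by $\lambda$ and finitely many such elements. Any finitely many of them use a common tree $T$, and so commute with everything supported inside a single leaf of $T$. Hence the representation of $G$ on $\overline{\Alg\xi}$ is tame, and Section~\ref{sec:tame} applies to it.

\begin{lemma}\label{lem:scale}
We have $\varphi(R(\Lambda_m/\lambda))=p$ and $\varphi(R(\Phi_n/\lambda))\le\exp(C\log^2n)\,p$. If $Q\in\Alg$ and $0\le Q\le cR(\Phi_n/\lambda)$, then $\|EQ\xi\|=O(p)$, with a constant depending only on $c$ and $n$.
\end{lemma}

\begin{proof}
Write $R_0=R(\Lambda_m/\lambda)=\Lambda_m/(\Lambda_m+\lambda)$. Permuting the $M+1$ copies of $B_m$ gives $M+1$ conjugates of $R_0$ with sum $1$. So $\varphi(R_0)=p$.

For positive numbers $x_1,\dots,x_{M+2}$ with sum $x$ we have
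\[
\sum_{i\ne j}\frac{x_i}{x-x_j}\cdot\frac{x_j}{x-x_i}\le6.
\]
Indeed, the terms with $x_i,x_j\le x/2$ contribute at most $4$, and the terms involving the at most one remaining index contribute at most $2$. For $N\ge m$ let $R_N$ be the copy of $R_0$ on the strands $N+1,\dots,N+m$. Permuting $M+2$ copies of $B_m$ shows that $\varphi(R_0R_N)\le6p^2$. So $\|ER_0\xi\|^2\le6p^2$ by \eqref{eq:far}.

Round $\lambda$ down to a power of $2$, and apply Corollary~\ref{cor:union} on each eigenspace of the resulting operator. With $\chi=1_{\{\lambda\le\lambda_0\}}$, we obtain
\[
\chi R(\Phi_n/\lambda)\le2\sum_{j=1}^Kg_jR_0g_j^{-1}.
\]
Since $\lambda\xi=0$ we have $\chi\xi=\xi$, which gives the second claim. For the third, multiply this inequality by a far away conjugate $Q_N$ of $Q$, which is positive and commutes with both sides. Applying $\varphi$ and \eqref{eq:far} gives $\|EQ\xi\|^2\le2cK\|ER_0\xi\|\,\|EQ\xi\|$.
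\end{proof}

\begin{lemma}\label{lem:sparse}
Let $J\subsetneq U$ be finite subsets of $\N$, and let $Q\in\Alg$ be a projection commuting with $G(L_U)$. Let $\zeta$ be a $G(\Omega_J)$-fixed vector that is a limit of vectors $Y\xi$ with $Y\in\Alg$ and $\|Y\|\le c$. Then $\|Q\zeta\|^2\le c\|\zeta\|\,\|EQ\xi\|$.
\end{lemma}

\begin{proof}
After conjugating by a braid, $J=[i]$ and $U=[j]$ with $i<j$. Choose $u_N\in F\cap G(\Omega_J)$ taking $[0,j]$ to $[0,N]$. Then $Q_N=u_NQu_N^{-1}$ commutes with $G([0,N])$, and $\|Q\zeta\|=\|Q_N\zeta\|$. For fixed $Y$ and large $N$, the operators $Q_N$ and $Y$ commute. So by \eqref{eq:far},
\[
\|Q_NY\xi\|^2=\langle Q_N\xi,Y^*Y\xi\rangle\to\langle EQ\xi,Y^*Y\xi\rangle\le c\|Y\xi\|\,\|EQ\xi\|.
\]
Now let $Y\xi\to\zeta$.
\end{proof}

\subsection{Removing large energies}

Fix $a=\max\{m,150\}$. Let $l$ be a large power of $2$, and put $k=al$ and $n=kl$. We will cable twice, first from $n$ strands to $k$ and then from $k$ to $a$.

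Call a quantity $x\ge0$ depending on $l$ and $M$ \emph{moderate} if $\limsup_{M\to\infty}x/p\le\exp(C\log^2l)$, and \emph{negligible} if $\limsup_{M\to\infty}x/p\le C\exp(-l/C)$, for some $C$ independent of $l$. Both classes are closed under multiplication by powers of $l$. The geometric mean of a moderate and a negligible quantity is negligible.

By a \emph{multitwist} we mean a product of pairwise commuting elements $\Theta_V^{\pm1}$, for distinct $V\subseteq[k]$. There are finitely many of these. By \eqref{eq:twist} and Lemma~\ref{lem:scale}, each multitwist $h$ satisfies $\|EQ_h\xi\|=O(p)$.

\begin{proposition}\label{prop:local}
There exists $X\in\Alg$ such that the operators $\delta(\Theta_{ij})^{1/2}X$ with $i<j\le k$ are bounded and the following hold.
\begin{enumerate}
\item $\|1-X\|_2^2$ is negligible.
\item $\|\delta(\Theta_{ij})^{1/2}X\|_2^2$ is moderate.
\item If $\{i,j\}\subsetneq U\subseteq[k]$ and $h$ is a multitwist commuting with $G(L_U)$, then $\|Q_h\delta(\Theta_{ij})^{1/2}X\|_2^2$ is negligible.
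\end{enumerate}
The bounds are uniform in $i$, $j$, $U$ and $h$.
\end{proposition}

\begin{proof}
Let $X_0=(1+\Phi_n/\lambda)^{-1}$. For a block system $\bA$ in $[n]$, put
\[
Y_{ij}=\delta(c_\bA\Theta_{ij}c_\bA^{-1})^{1/2}X_0.
\]
By \eqref{eq:cable} this depends only on $A_i$ and $A_j$, and $d(c_\bA\Theta_{ij}c_\bA^{-1})\le3n^2\Phi_n$ by \eqref{eq:twist}. Hence $\|Y_{ij}\|\le n$. By \eqref{eq:var} and Lemma~\ref{lem:scale}, both $\|Y_{ij}\|_2^2$ and $\|1-X_0\|_2^2$ are moderate. Since $\binom{l}{l/2}$ grows exponentially, Proposition~\ref{prop:random} provides an $\bA$ for which
\[
\|(E_\bA-E)(1-X_0)\xi\|^2+\sum_{i<j}\|(E_\bA-E_{\bA,\{i,j\}})Y_{ij}\xi\|^2
\]
is negligible. Choose a convex combination $\sum t_uu$ of elements of $H_\bA$ that approximates $E_\bA$ to within $p$ on $X_0\xi$ and on each $Y_{ij}\xi$. Set
\[
X=c_\bA^{-1}\Big(\sum t_u\,uX_0u^{-1}\Big)c_\bA.
\]
Lemma~\ref{lem:scale} gives $\|E(1-X_0)\xi\|=O(p)$, so (1) holds. Since $H_\bA$ commutes with $c_\bA PB_kc_\bA^{-1}$, we have $\delta(\Theta_{ij})^{1/2}X=c_\bA^{-1}(\sum t_u\,uY_{ij}u^{-1})c_\bA$. This gives boundedness and (2).

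It also shows that, up to an error of negligible squared norm, $\delta(\Theta_{ij})^{1/2}X\xi$ equals $\zeta=c_\bA^{-1}E_{\bA,\{i,j\}}Y_{ij}\xi$. By \eqref{eq:cable}, $\zeta$ is fixed by $G(\Omega_{\{i,j\}})$. It is a limit of vectors $Y\xi$, with $Y$ a convex combination of conjugates of $Y_{ij}$. So Lemma~\ref{lem:sparse} gives $\|Q_h\zeta\|^2=O(p^{3/2})$, which proves (3).
\end{proof}

\begin{proposition}\label{prop:tail}
Let $\TT=\sum_{U\subseteq[a]}\delta_+(\Theta_U)$. Then $\varphi(R(\TT))=o(p)$.
\end{proposition}

\begin{proof}
The quantity $q=\varphi(R(\TT))$ is $O(p)$, by \eqref{eq:twist} and Lemma~\ref{lem:scale}. It does not depend on $l$, so it suffices to show that it is negligible.

Let $Q=Q_{\Theta_{[k]}}$, which commutes with $PB_k$. Then $\|Q\|_2^2$ is moderate and $\|EQ\xi\|=O(p)$. By Proposition~\ref{prop:random} there is a block system $\bA=(A_1,\dots,A_a)$ in $[k]$ such that $\|E_\bA Q\xi\|^2$ is negligible. Put
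\[
g_U=c_\bA\Theta_Uc_\bA^{-1},\qquad Z=\Big(1+\sum_U\delta_+(g_U)\Big)^{-1},\qquad Y_U=\delta_+(g_U)^{1/2}Z.
\]
Then $\|Y_U\|\le1$, and $q=\varphi(1-Z)=\|1-Z\|_2^2+\sum_U\|Y_U\|_2^2$. With $X$ as in Proposition~\ref{prop:local}, we have
\begin{align*}
q&=\varphi\big((1-Z)(1-X)\big)+\sum_U\varphi\big(Y_U^*\,\delta_+(g_U)^{1/2}X\big)\\
&\le\sqrt q\,\|1-X\|_2+\sum_U\Big(\|QY_U\|_2\,\|\delta_+(g_U)^{1/2}X\|_2+\sqrt q\,\|(1-Q)\delta_+(g_U)^{1/2}X\|_2\Big).
\end{align*}
The first term is negligible, and $\|\delta_+(g_U)^{1/2}X\|_2^2$ is moderate by \eqref{eq:twist}. It remains to show that $\|QY_U\|_2^2$ and $\|(1-Q)\delta_+(g_U)^{1/2}X\|_2^2$ are negligible. We may assume $|U|\ge2$, since otherwise $g_U=1$.

The operator $Y_U$ commutes with $Q$ and with $H_\bA$. So
\[
\|QY_U\|_2^2=\langle Q\xi,Y_U^*Y_U\xi\rangle=\langle E_\bA Q\xi,Y_U^*Y_U\xi\rangle\le\sqrt q\,\|E_\bA Q\xi\|,
\]
which is negligible.

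Now write $g=g_U$, $W=A_U$ and $h=\Theta_{[k]}\Theta_W^{-1}$. Then $\Theta_{[k]}=hg\prod_{j\in U}\Theta_{A_j}$, and all these factors commute. On the part of their joint spectrum where $\delta(g)>1$, $\delta(\Theta_{[k]})\le1/4$ and $\delta(h)\le1/4$, we must have $\sum_j\delta(\Theta_{A_j})\ge\delta(g)/2$. The multitwist $h$ commutes with $G(L_W)$, and the multitwist $g$ commutes with each $G(L_{A_j})$. Using \eqref{eq:twist}, we get
\[
(1-Q)\delta_+(g)\le Q_h\delta(g)+2\sum_{j\in U}Q_g\delta(\Theta_{A_j})\le\frac{2k^2}{\lambda}\Big(Q_h\Phi_W+\sum_{j\in U}Q_g\Phi_{A_j}\Big).
\]
The sets $W$ and $A_j$ have more than two elements. So Proposition~\ref{prop:local}(3) applies to every term on the right, and we are done.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thrm:main}
For every $n$, the braid group $B_n$ has relative property (T) in $\Vhat$, and hence in $\Vbr$. In particular neither $\Vhat$ nor $\Vbr$ has the Haagerup property.
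\end{theorem}

\begin{proof}
By Citation~\ref{cit:FH}, and since $m\ge4$ was arbitrary, it suffices to contradict the standing assumption of this section. Let $Z=(1+\TT)^{-1}$, and write $\psi(Y)=\varphi(ZYZ)$ for positive operators $Y$ bounded by a multiple of $1+\TT$. By Proposition~\ref{prop:tail} and \eqref{eq:var},
\[
\|1-Z\|_2^2=o(p),\qquad\psi(\delta_+(\Theta_U))=o(p)\quad\text{for all }U\subseteq[a].
\]

\textbf{Step 1:} \emph{Squares are small.} For any $g$ we have $d(g)^2/\lambda\le2\delta_+(g)+\lambda$, and $\psi(\lambda)=0$. Applying this to the generators of $PB_a$ and using Lemma~\ref{lem:calc}(2), we get
\begin{equation}\label{eq:squares}
\psi(d(g)^2/\lambda)=o(p)\quad\text{for each }g\in PB_a.
\end{equation}
As in Lemma~\ref{lem:calc}(3), $\delta_+(hgh^{-1})\le2\delta_+(g)+4d(h)^2/\lambda$. Every disk $D\subseteq L_{[a]}$ is the image of some $L_U$ under $PB_a$, so $\psi(\delta_+(\Theta_D))=o(p)$.

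\textbf{Step 2:} \emph{Cabling does not change energy.} Call $t\in PB_a$ a \emph{two-block twist} if it is the full twist $\Theta_D\Theta_{D_1}^{-1}\Theta_{D_2}^{-1}$ of a cabled copy of $B_2$, with $D\subseteq L_{[a]}$. These are all $G$-conjugate to $s_1^2$. So $\kappa=\varphi(\min\{\delta(t),3\})$ is independent of $t$, and $\kappa=O(p)$. We have
\[
0\le\delta(t)-\min\{\delta(t),3\}\le\delta_+(\Theta_D)+\delta_+(\Theta_{D_1})+\delta_+(\Theta_{D_2}).
\]
Together with Step 1 and $\|1-Z\|_2^2=o(p)$, this shows that $\psi(\delta(t))=\kappa+o(p)$ for each two-block twist $t$.

\textbf{Step 3:} \emph{We have $\kappa=o(p)$.} Let $t_i=s_{2i-1}^2$ for $i\in[75]$. For $I\subseteq[75]$, the element $z_I=\Theta_{[150]}\prod_{i\in I}t_i^{-1}$ is the full twist of a cabled copy of $PB_c$, where $c=150-|I|$. For each of the $2^{c-1}-1$ partitions of these $c$ strands into two non-empty sets, choose a two-block twist in this copy with those sets as its blocks. Each pair of strands is separated by $2^{c-2}$ partitions. Comparing winding numbers, the product of these twists equals $z_I^{2^{c-2}}$ in the abelianization of $PB_c$. So Lemma~\ref{lem:calc}(6) and \eqref{eq:squares} give $\psi(\delta(z_I))\le2\kappa+o(p)$.

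For any signs $\epsilon_i=\pm1$, the element $\prod t_i^{\epsilon_i}$ is a quotient of two commuting elements $z_I$. Hence $\psi(\delta(\prod t_i^{\epsilon_i}))\le4\kappa+o(p)$.

On the other hand, for real $\theta_1,\dots,\theta_{75}$, Khintchine's inequality shows that the average of $|\sum\epsilon_i\theta_i|$ over all signs is at least $(\frac13\sum\theta_i^2)^{1/2}\ge\frac1{15}\sum|\theta_i|$. The $t_i$ commute and $|1-e^{ix}|\ge|x|-x^2$, so
\[
2^{-75}\sum_\epsilon d\Big(\prod t_i^{\epsilon_i}\Big)\ge\frac1{15}\sum d(t_i)-4\sum d(t_i)^2.
\]
Dividing by $\lambda$ and applying $\psi$ gives $4\kappa+o(p)\ge5\kappa$. Thus $\kappa=o(p)$. Each $\Theta_{ij}$ is a two-block twist, so $\psi(\Phi_m/\lambda)=o(p)$.

\textbf{Step 4:} \emph{From $PB_m$ to $B_m$.} Let $N$ be the average of a set of coset representatives for $PB_m$ in $B_m$. For each $i$, pair the cosets by left multiplication by $s_i$. This writes $m!\,N$ as a sum of terms $(1+s_i)\gamma$ and $\gamma(h-1)$, with $\gamma\in B_m$ and $h\in PB_m$. We have $(1+s_i)^*d(s_i)(1+s_i)\le2d(s_i^2)$, and $\gamma^{-1}s_i^2\gamma$ is $PB_m$-conjugate to a standard generator of $PB_m$. By Lemma~\ref{lem:calc}, it follows that $N^*\Lambda_mN\le C_m\Phi_m$ for a constant $C_m$. Also $\|1-NZ\|_2\le\|1-Z\|_2$, since $N\xi=\xi$. Now Lemma~\ref{lem:scale} and \eqref{eq:var} give
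\[
p=\varphi(R(\Lambda_m/\lambda))\le\|1-NZ\|_2^2+C_m\,\psi(\Phi_m/\lambda)=o(p),
\]
which is a contradiction for large $M$.
\end{proof}

Combining this with the $\CAT(0)$ property of $X(\Vbr)$ \cite{zaremsky}, we obtain the following.

\begin{corollary}\label{cor:classify}
For $\Sigma\subseteq\Vhat$ the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is bounded in every isometric action of $\Vhat$ on a Hilbert space.
\item $\Sigma$ is bounded in every action of $\Vhat$ on a $\CAT(0)$ cube complex.
\item $\Sigma$ is bounded in the action on $X(\Vbr)$.
\item The elements of $\Sigma$ have representatives with a bounded number of leaves.
\end{enumerate}
The same holds with actions of $\Vbr$ in (1) and (2).
\end{corollary}

\begin{proof}
Citation~\ref{cit:cubes} shows that (1) implies (2), and (2) implies (3) since $X(\Vbr)$ is $\CAT(0)$.

A vertex of $X(\Vbr)$ is represented by a tree, a braid and a forest. One moves to an adjacent vertex by braiding the roots of the forest and then performing one split or one merge. This requires at most one expansion. So an element moving the trivial vertex a combinatorial distance $N$ has a representative with at most $N+1$ leaves, and (3) implies (4).

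Finally, $[T_-,b,T_+]=[T_-,b,T_-][T_-,1,T_+]$. So under (4), $\Sigma$ lies in finitely many cosets of standard copies of braid groups. Then (1) follows from Theorem~\ref{thrm:main} and Citation~\ref{cit:FH}. The same proof works for actions of $\Vbr$.
\end{proof}

\begin{remark}
Two natural questions are not settled here. First, we do not know whether the group braiding \emph{all} the leaves of a tree has relative property (T) in $\Vbr$. This would extend Corollary~\ref{cor:classify} to all subsets of $\Vbr$, but our scale $\lambda$ needs an unused leaf. Second, we do not know whether the pure braided Thompson group $\Fbr$ has the Haagerup property. Theorem~\ref{thrm:main} has no direct analog there, since winding numbers give characters of $\Fbr$ that are unbounded on $PB_n$.
\end{remark}

\end{document}
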